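\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\her}{her}
\DeclareMathOperator{\re}{Re}
\newcommand{\F}{{\mathfrak F}}

\begin{document}

\title[Hay's theorem for Jordan operator algebras]{A short proof of Hay's theorem for Jordan operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Jordan operator algebra, Open projection, Hereditary subalgebra, Approximate identity, Krein--\v{S}mulian theorem}
\subjclass[2020]{Primary 46L85, 47L30; Secondary 17C65, 46B10, 46L70}

\begin{abstract}
Let $A$ be a closed Jordan subalgebra of a $C^*$-algebra $B$. Blecher and Neal proved that every open projection $p \in B^{**}$ in the weak* closure of $A$ is a weak* limit of elements $a \in A$ with $a = pap$ and $\|1-2a\| \leq 1$, and they used this to describe the hereditary subalgebras of $A$. We give a short proof from the Krein--\v{S}mulian and bipolar theorems. One estimate on linear functionals yields the support condition and the norm condition together. The theorems of Hay and Read for associative operator algebras are not used, and they follow as special cases.
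\end{abstract}

\maketitle

\section{Introduction}

In the noncommutative topology of Akemann \cite{Ake}, the open sets of a locally compact space are replaced by the {\em open} projections in the bidual of a $C^*$-algebra $B$. These are the projections to which some increasing net in $B_+$ converges weak*. They parametrize the hereditary subalgebras of $B$.

To use this topology in a nonselfadjoint closed subalgebra $A$ of $B$, one must know that an open projection $p$ in the weak* closure of $A$ can be approximated by elements of $A$ supported under $p$. This is Hay's theorem \cite{Hay}, whose two-sided form is in \cite{BHN}. By Read's theorem on approximate identities \cite{Read}, the approximants can also be required to satisfy $\|1-2a\| \leq 1$. Blecher \cite{Bnpi} found short proofs of both theorems by means of peak interpolation. In his argument the two-sided approximants are products of one-sided ones, and the norm condition comes from the proximinality of $M$-ideals and from taking roots.

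A {\em Jordan operator algebra} is a closed subspace $A$ of a $C^*$-algebra $B$ which contains $a \circ b = \frac12(ab+ba)$ whenever it contains $a$ and $b$. Their general theory is due to Blecher and Wang \cite{BW}. Here the one-sided products just mentioned need not lie in $A$. Nevertheless Blecher and Neal proved, as the main result of \cite{BN}, that every open projection $p \in B^{**}$ lying in $A^{\perp\perp}$ is the weak* limit of a net $(a_t)$ in $A$ with
$$a_t = p a_t p \qquad \text{and} \qquad \|1 - 2a_t\| \leq 1 .$$
As a result the hereditary subalgebras of $A$ correspond to those of $B$ whose support projections lie in $A^{\perp\perp}$ \cite[Theorems 4.14 and 4.17]{BN}.

Their proof is the only one that we know of in the Jordan case. It first uses approximate peak interpolation to find elements with small off-diagonal corners relative to $p$. Removing these corners takes a new proximinality theorem modelled on work of Brown \cite{Brown}, two completely isometric quotient formulae, and a metric characterization of unital operator spaces. The norm condition is then obtained from the Jordan version of Read's theorem in \cite{BW}.

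We prove the full result without any of these ingredients. The desired approximants, multiplied by $2$, form the intersection of two subspaces and a ball. We consider the sum of the polars of these three sets. Compression by $p$ turns any decomposition of a functional in this sum into one with bounded terms, so the sum is weak* closed. The bipolar theorem then gives the net. The Jordan product enters this argument only to show that $pAp \subset A^{\perp\perp}$.

Several ideas in the proof have precedents. Invariance of an annihilator under a projection is the classical hypothesis of peak interpolation \cite[Section II.12]{Gam}. It appears for $M$-ideals in \cite[Proposition I.1.16]{HWW}, and for closed projections in \cite[Proposition 3.1]{Hay} and \cite[Section 4]{BN}. The link between bounded decompositions, weak* closed sums and polars of intersections belongs to classical convex duality; see Jameson \cite{Jam} and Ando \cite{Ando}. The closest earlier use of such duality in the present subject that we know of is by Blecher and Ozawa \cite{BO}. They obtain Kaplansky type density theorems for certain Banach algebras from the bipolar theorem, and observe that such theorems produce real positive approximate identities. They also extend Read's theorem to approximately unital Banach algebras which are $M$-ideals in their unitizations. In those results the algebra has an approximate identity from the outset. What we add is the decomposition \eqref{dec} and the estimate \eqref{est}, which apply before one knows that $A$ has any nonzero element supported under $p$.

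Section 2 contains the main argument, in the form of a density theorem for subspaces. In Section 3 we deduce the theorems of Blecher and Neal. Section 4 records some quick consequences.

We finish this section with notation and the textbook facts that we need. Write $B^1$ for $B$ if $B$ is unital and for its unitization otherwise, and write $1$ for the identity of $B^1$. We view $B^{**}$ inside the von Neumann algebra $(B^1)^{**}$, whose product is separately weak* continuous. A functional on $B$ is identified with its weak* continuous extension to $B^{**}$. If $X$ is a closed subspace of $B$, then $X^{\perp\perp}$ is its weak* closure and $X^{\perp\perp} \cap B = X$. We put
$$\F_X = \{ x \in X : \|1-x\| \leq 1 \} ,$$
so that $\frac12 \F_X = \{x \in X : \|1-2x\| \leq 1\} \subset \Ball(X)$. For Jordan subalgebras this agrees with the notation of \cite{BN,BW}.

For a projection $p \in B^{**}$ let $\her(p)$ be the $C^*$-algebra $B \cap pB^{**}p$. It is well known that
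\begin{equation} \label{open}
p \text{ is open} \iff \her(p)^{\perp\perp} = pB^{**}p \iff p \in \her(p)^{\perp\perp} .
\end{equation}
Indeed, if $0 \leq b_t \nearrow p$ with $b_t \in B$, then $b_s b b_t \in \her(p)$ for $b \in B$. Iterated limits give $pBp \subset \her(p)^{\perp\perp}$, and the second condition follows by weak* density. The second implies the third. If the third holds then $p$ is the identity of $\her(p)^{\perp\perp}$, so it is the weak* limit of an increasing positive approximate identity of $\her(p)$.

For $E \subset B$ and $W \subset B^*$ we use the polars
\begin{align*}
E^\circ &= \{ \varphi \in B^* : \re \varphi(x) \leq 1 \text{ for all } x \in E \}, \\
W^\circ &= \{ \eta \in B^{**} : \re \varphi(\eta) \leq 1 \text{ for all } \varphi \in W \} .
\end{align*}
If $E$ and $W$ are convex and contain $0$, the {\em bipolar theorem} says that $E^{\circ\circ}$ is the weak* closure of $E$ in $B^{**}$, and that $(W^\circ \cap B)^\circ$ is the weak* closure of $W$ in $B^*$. The {\em Krein--\v{S}mulian theorem} says that a convex set $W \subset B^*$ is weak* closed if $W \cap r\Ball(B^*)$ is weak* closed for every $r > 0$. For these results, and the theorems of Alaoglu, Goldstine and Mazur, see \cite[Chapter V]{Con}.

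Now let $A$ be a closed Jordan subalgebra of $B$. Taking weak* limits in one variable at a time shows that $A^{\perp\perp}$ is a Jordan subalgebra of $B^{**}$. Hence both $A$ and $A^{\perp\perp}$ are closed under the operation
\begin{equation} \label{xyx}
xyx = 2 \, x \circ (x \circ y) - x^2 \circ y .
\end{equation}
As in \cite{BN,BW}, a {\em hereditary subalgebra} (HSA) of $A$ is a closed Jordan subalgebra $D$ such that $dAd \subset D$ for all $d \in D$, and such that some net $(e_t)$ in $\Ball(D)$ satisfies $e_t \circ d \to d$ for all $d \in D$. Its {\em support projection} is the identity of the Jordan algebra $D^{\perp\perp}$ (see Lemma \ref{easy}). A projection $p \in A^{\perp\perp}$ is {\em $A$-open} if it is a weak* limit of elements $a \in A$ with $a = pap$.

\section{A density theorem for subspaces of $C^*$-algebras}

\begin{theorem} \label{dense}
Let $X$ be a closed subspace of a $C^*$-algebra $B$, and let $p \in B^{**}$ be an open projection with $p \in X^{\perp\perp}$ and $pXp \subset X^{\perp\perp}$. Put $D = \{x \in X : x = pxp\}$. Then the weak* closure of $\F_D$ in $B^{**}$ is
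$$G = \{ \eta \in X^{\perp\perp} : \eta = p \eta p, \ \|1 - \eta\| \leq 1 \} .$$
In particular, $p$ is in the weak* closure of $\frac12 \F_D$.
\end{theorem}

\begin{proof}
Replacing $B$ by $B^1$ preserves the hypotheses and changes neither $D$ nor $G$, so assume that $B$ is unital. Let $C = \her(p)$ and $S = (\F_B)^\circ$. By \eqref{open} we have $C^{\perp\perp} = pB^{**}p$. Since $\F_B = 1 + \Ball(B)$,
\begin{equation} \label{S}
S = \{ \psi \in B^* : \|\psi\| + \re \psi(1) \leq 1 \} , \qquad S^\circ = 1 + \Ball(B^{**}),
\end{equation}
the latter by the bipolar and Goldstine theorems. Consider the convex set
$$W = X^\perp + C^\perp + S .$$
The first two summands are subspaces and the third contains $0$. Therefore
$$W^\circ = X^{\perp\perp} \cap C^{\perp\perp} \cap S^\circ = G , \qquad W^\circ \cap B = \F_D .$$
It suffices to prove that $W$ is weak* closed. For then the bipolar theorem gives $(\F_D)^\circ = W$, and the weak* closure of $\F_D$ is $(\F_D)^{\circ\circ} = W^\circ = G$.

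For $\varphi \in B^*$ define $\varphi_p \in B^*$ by $\varphi_p(b) = \varphi(pbp)$, and note that $\|\varphi_p\| \leq \|\varphi\|$. Suppose that $\varphi = \alpha + \gamma + \psi$ with $\alpha \in X^\perp$, $\gamma \in C^\perp$ and $\psi \in S$. Since $\gamma$ vanishes on $pB^{**}p$ we have $\varphi_p = \alpha_p + \psi_p$, and so
\begin{equation} \label{dec}
\varphi = \alpha_p + (\varphi - \varphi_p) + \psi_p .
\end{equation}
This is a decomposition of the same kind. Indeed $\alpha_p \in X^\perp$ because $pXp \subset X^{\perp\perp}$, and clearly $\varphi - \varphi_p \in C^\perp$. If $b \in \F_B$, then $1 - pbp = (1-p) + p(1-b)p$ is a direct sum of contractions, so $pbp \in S^\circ$ and $\re \psi_p(b) \leq 1$. Thus $\psi_p \in S$.

Now $\alpha(p) = \gamma(p) = 0$, since $p$ lies in both $X^{\perp\perp}$ and $C^{\perp\perp}$. Hence $\psi_p(1) = \psi(p) = \varphi(p)$, and \eqref{S} gives
\begin{equation} \label{est}
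\|\psi_p\| \leq 1 - \re \varphi(p) \leq 1 + \|\varphi\| .
\end{equation}
As $\alpha_p = \varphi_p - \psi_p$, all three terms in \eqref{dec} have norm at most $1 + 2\|\varphi\|$.

Given $r > 0$, intersect each of the weak* closed sets $X^\perp$, $C^\perp$ and $S$ with $(1+2r)\Ball(B^*)$, and let $K \subset W$ be the sum of the three intersections. Then $K$ is weak* compact by Alaoglu's theorem, and we have shown that
$$W \cap r\Ball(B^*) = K \cap r\Ball(B^*) .$$
By the Krein--\v{S}mulian theorem $W$ is weak* closed, as required.

Finally $2p \in G$, because $1-2p$ is unitary.
\end{proof}

\section{The Jordan form of Hay's theorem, and hereditary subalgebras}

The next result contains \cite[Theorem 4.14]{BN}. Its first assertion is a special case of Theorem \ref{dense}. The remaining arguments in this section are standard (cf.\ \cite{BHN,BN,BW}), and are included to keep the paper self-contained.

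\begin{theorem}[Blecher--Neal] \label{main}
Let $B$ be a $C^*$-algebra, $A \subset B$ a closed Jordan subalgebra, and $p \in A^{\perp\perp}$ a projection which is open in $B^{**}$. Put $D = \{a \in A : a = pap\}$.
\begin{itemize}
\item[(1)] There is a net $(a_t)$ in $\frac12 \F_A \subset \Ball(A)$ with $a_t = p a_t p \to p$ weak*.
\item[(2)] The set $\frac12 \F_D$ contains a two-sided approximate identity for $\her(p)$.
\item[(3)] $D$ is a HSA of $A$, and its support projection is $p$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) \ By \eqref{xyx} we have $pAp \subset A^{\perp\perp}$. Apply Theorem \ref{dense} with $X = A$.

(2) \ If $c \in \her(p)$ then $a_t c \to pc = c$ and $c a_t \to cp = c$ weak* in $B^{**}$, that is, weakly in $B$. So for $c_1, \dots, c_n \in \her(p)$ the convex set
$$\{ (ac_k - c_k, \, c_k a - c_k)_{k=1}^n : a \in \tfrac12 \F_D \} \subset B^{2n}$$
has $0$ in its weak closure. By Mazur's theorem $0$ is in its norm closure, which proves (2).

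(3) \ The space $D = A \cap \her(p)$ is a closed Jordan subalgebra. If $d \in D$ and $a \in A$, then $dad$ lies in $\her(p)$, and it lies in $A$ by \eqref{xyx}. Together with (2) this shows that $D$ is a HSA. By (1) we have $p \in D^{\perp\perp} \subset pB^{**}p$, so $p$ is the identity of $D^{\perp\perp}$.
\end{proof}

\begin{corollary}
For $A$ and $B$ as above, the $A$-open projections are exactly the open projections of $B^{**}$ which lie in $A^{\perp\perp}$.
\end{corollary}

\begin{proof}
One inclusion is Theorem \ref{main} (1). Conversely, an $A$-open projection $p$ lies in $\her(p)^{\perp\perp}$, so it is open by \eqref{open}.
\end{proof}

To describe all HSA's we also need the elementary converse of Theorem \ref{main} (3), which is known from \cite{BW}.

\begin{lemma} \label{easy}
Let $A$ and $B$ be as above, and let $D$ be a HSA of $A$. Then the Jordan algebra $D^{\perp\perp}$ has an identity $p$. This is an open projection in $B^{**}$, and $D = A \cap \her(p)$.
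\end{lemma}

\begin{proof}
Let $(e_t)$ be as in the definition of a HSA. After passing to a subnet, it converges weak* to some $p \in D^{\perp\perp}$. Then $p \circ d = d$ for $d \in D$, and hence for $d \in D^{\perp\perp}$. In particular $p$ is a contractive idempotent, that is, a projection. By \eqref{xyx}, $pdp = d$ for $d \in D$. So $D \subset A \cap \her(p)$, and $p$ is open by \eqref{open}. If $a \in A \cap \her(p)$ then
$$e_s a e_t + e_t a e_s = (e_s + e_t) a (e_s + e_t) - e_s a e_s - e_t a e_t \in D .$$
Taking weak* limits in $s$ and then in $t$ gives $a = pap \in D^{\perp\perp} \cap B = D$.
\end{proof}

We can now recover \cite[Theorem 4.17]{BN}. Here $\overline{DBD^*}$ is the closed span of the products $d_1 b d_2^*$ with $d_1, d_2 \in D$ and $b \in B$.

\begin{theorem}[Blecher--Neal] \label{corr}
For $A$ and $B$ as above, $D \mapsto \overline{DBD^*}$ is a bijection from the HSA's of $A$ onto the HSA's of $B$ whose support projections belong to $A^{\perp\perp}$. It preserves support projections, and its inverse is $C \mapsto C \cap A$.
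\end{theorem}

\begin{proof}
Apply Theorem \ref{main} and Lemma \ref{easy} to $A$, and also to $B$ in place of $A$. They show that $p \mapsto A \cap \her(p)$ and $p \mapsto \her(p)$ are bijections from the open projections lying in $A^{\perp\perp}$ onto the two families in question, and that $p$ is the support projection in each case. It remains to check that $\overline{DBD^*} = \her(p)$ when $D = A \cap \her(p)$. The inclusion $\subset$ is clear. For the other, let $c \in \her(p)$ and let $(e_t)$ be the approximate identity in Theorem \ref{main} (2). Then $e_t c e_t^* \in \overline{DBD^*}$, and
\[ \|e_t c e_t^* - c\| \leq \|e_t c^* - c^*\| + \|e_t c - c\| \to 0 . \qedhere \]
\end{proof}

\section{Some consequences}

First we note that the theorems of Read and Hay have been proved along the way.

\begin{corollary}
Let $A$ be a closed associative subalgebra of a $C^*$-algebra $B$.
\begin{itemize}
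\item[(1)] {\rm (Read \cite{Read})} If $A$ has a contractive approximate identity, then it has one in $\frac12 \F_A$.
\item[(2)] {\rm (Hay \cite{Hay})} If a projection $p \in A^{\perp\perp}$ is open in $B^{**}$, then the right ideal $J = \{a \in A : pa = a\}$ has a contractive left approximate identity, and $p \in J^{\perp\perp}$.
\end{itemize}
\end{corollary}

\begin{proof}
(1) \ Here $A$ is a HSA of itself, so Lemma \ref{easy} gives an open projection $p \in A^{\perp\perp}$ with $A \subset \her(p)$. Apply Theorem \ref{main} (2).

(2) \ The space $D$ of Theorem \ref{main} lies in $J$, so $p \in J^{\perp\perp}$. Let $(e_t)$ be the approximate identity in part (2) of that theorem. If $a \in J$ then $aa^* \in \her(p)$, and so $\|(1-e_t)a\|^2 = \|(1-e_t)aa^*(1-e_t)^*\| \to 0$.
\end{proof}

In \cite{BN} the following quotient formula is a step towards the main theorem, and is recorded as Corollary 4.18. It can instead be read off from Theorem \ref{dense}.

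\begin{corollary}
In the setting of Theorem {\rm \ref{main}} we have $D^{\perp\perp} = pA^{\perp\perp}p$. Moreover, if $q = 1-p$ and $Z = \{a \in A : qaq = 0\}$, then $a + D \mapsto paq + qap$ is a complete isometry from $Z/D$ into $B^{**}$.
\end{corollary}

\begin{proof}
By \eqref{xyx}, $pA^{\perp\perp}p = A^{\perp\perp} \cap pB^{**}p$, and this space contains $D^{\perp\perp}$. If $\eta$ is in its unit ball then $\|1 - p - \eta\| \leq 1$. So $p + \eta$ and $p$ lie in $D^{\perp\perp}$ by Theorem \ref{dense}, and hence so does $\eta$.

Let $a \in Z$. By the Hahn--Banach theorem, $\|a + D\|$ is the distance from $a$ to $D^{\perp\perp}$. This is at most $\|a - pap\| = \|paq + qap\|$. On the other hand, for $\eta \in D^{\perp\perp}$ we have $\eta q = q \eta = 0$, so that
$$\|a - \eta\| \geq \max \{ \|paq\|, \|qap\| \} = \|paq + qap\| .$$
The same argument applies to $a \in M_n(Z)$ with $p \otimes I_n$ in place of $p$, since $M_n(D)^{\perp\perp} = M_n(D^{\perp\perp})$ inside $M_n(B)^{**} = M_n(B^{**})$.
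\end{proof}

\begin{remark}
The proximinality theorem mentioned in the introduction, \cite[Theorem 4.11]{BN}, states that $L \cap L^*$ is proximinal in $L + L^*$ for every closed left ideal $L$ of a $C^*$-algebra. It is of independent interest. Our argument bypasses it and does not reprove it.
\end{remark}

\end{document}
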